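# Grothendieck's lifting problem for formal fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a Noetherian ring that is complete with respect to an ideal $I$. We prove that CM-quasi-excellence, and its Gorenstein, complete intersection and $(S_n)$ analogues, pass from $A/I$ to $A$. Consequently $A$ is a quotient of a Cohen–Macaulay ring if $A/I$ is. When $A/I$ is Nagata, we prove the lifting theorem for every property satisfying Murayama's axioms and Nagata's criterion. We also show that Grothendieck's original question, which assumes no openness of loci, has a positive answer for $(S_1)$ and a negative answer in every characteristic for all properties between regularity and $(S_2)$.

## 1. Introduction

Rings are commutative and Noetherian. We write $\hat A_{\mathfrak p}$ for the completion of $A_{\mathfrak p}$ and $A^\wedge_J$ for the $J$-adic completion of $A$.

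Let $\mathbf R$ be a property of local rings. A ring *is $\mathbf R$* if all its local rings are. An *$\mathbf R$-map* is a flat map with geometrically $\mathbf R$ fibres. A ring $A$ *has $\mathbf R$-formal fibres* if every $A_{\mathfrak p}\to\hat A_{\mathfrak p}$ is an $\mathbf R$-map. It is *$\mathbf R$-quasi-excellent* if, in addition, the $\mathbf R$-locus of every finite type $A$-algebra is open.

Suppose that $A$ is $I$-adically complete. Grothendieck asked whether having $\mathbf R$-formal fibres passes from $A/I$ to $A$ [EGA IV, 7.4.8]. Nishimura [Nis] showed that it does not when regular $\Rightarrow\mathbf R\Rightarrow$ reduced. Imbesi then proposed the following version, which is the problem left open in [Mur, Problem 1.4].

**Problem.** If $A/I$ is $\mathbf R$-quasi-excellent, is $A$?

### Previous results

* For arbitrary $A$, the Nagata property lifts (Marot [Mar]). The Problem has a positive answer for "normal" (Brezuleanu–Rotthaus, Chiriacescu, Nishimura–Nishimura; see [Mur, §1]) and for "regular" (Gabber [KS]). It has a negative answer for "reduced" [Nis].
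* For *semilocal* $A$ with $A/I$ Nagata, Murayama gave an axiomatic solution [Mur, Theorem C].
* For *semilocal* $A$, Lyu [Ly2] treated $(S_n)$, Cohen–Macaulay, Gorenstein and complete intersection without the Nagata hypothesis. He deduced that being a quotient of a Cohen–Macaulay ring lifts for semilocal rings, and left the general case open. He also showed that dualizing complexes lift for arbitrary $A$ [Ly1].
* Ikeda [Ike] recently proved the Cohen–Macaulay case of the Problem under the extra assumption that $A$ already has Cohen–Macaulay formal fibres.

### New results

A domain is *generically $\mathbf R$* if it has a nonempty open subscheme that is $\mathbf R$. Consider these axioms.

* **(M1)** Regular local rings are $\mathbf R$, and $\mathbf R$ is stable under localization.
* **(M2)** $\mathbf R$ descends along flat local maps.
* **(M3)** $\mathbf R$ ascends along local $\mathbf R$-maps.
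* **(M4)** If $C$ is excellent local, $t$ is a nonzerodivisor in its maximal ideal, and $C/tC$ is $\mathbf R$, then $C$ is $\mathbf R$.
* **(N)** If $C$ is Nagata and every domain finite over $C$ is generically $\mathbf R$, then the $\mathbf R$-locus of $C$ is open.

Here "domain finite over $C$" includes the quotients $C/P$. Axioms (M1)–(M4) are those of [Mur], with (M4) slightly weakened. Axiom (N) is a weak form of Nagata's criterion.

**Theorem A.** *Let $\mathbf R$ satisfy (M1)–(M4) and (N), and let $A$ be $I$-adically complete. If $A/I$ is Nagata and $\mathbf R$-quasi-excellent, then so is $A$.*

The Nagata hypothesis cannot be dropped, by [Nis]. It is automatic if $\mathbf R$ implies normality [EGA IV, 7.7.2].

For $\mathbf P\in\{\mathrm{Reg},\mathrm{CI},\mathrm{Gor},\mathrm{CM}\}$ and $1\le n\le\infty$, let $\mathbf P_{<n}$ mean that every localization of depth $<n$ is $\mathbf P$. Thus $\mathbf P_{<\infty}=\mathbf P$, $\mathrm{CM}_{<n}=(S_n)$, and $\mathrm{Reg}_{<n+1}=(R_n)+(S_{n+1})$. Theorem A applies to:

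* all the $\mathbf P_{<n}$;
* normal, normal${}+(R_n)$, weakly normal, seminormal, and reduced;
* "Cohen–Macaulay and $F$-injective" (working throughout with $\mathbb F_p$-algebras).

For these, (M1)–(M4) are recorded in [Mur, Table 2], and (N) is checked in §10. The property $(R_n)$ alone fails (M4) and is not covered.

For the homological properties no Nagata hypothesis is needed.

**Theorem B.** *Let $\mathbf R$ be $\mathrm{CI}$, $\mathrm{Gor}_{<n}$ or $\mathrm{CM}_{<n}$, where $1\le n\le\infty$, and let $A$ be $I$-adically complete. If $A/I$ is $\mathbf R$-quasi-excellent, then so is $A$.*

**Corollary C.** *If $A$ is $I$-adically complete and $A/I$ is a quotient of a Cohen–Macaulay ring, then so is $A$.*

The $(S_1)$-locus is always open, so Theorem B answers Grothendieck's original question positively for $(S_1)$. This is sharp.

**Theorem D.** *Let $k$ be an uncountable field. There is a Noetherian domain $A\supset k$, complete with respect to an element $x$, such that every local ring of $A/xA$ is essentially of finite type over a field, but $A$ has a formal fibre that is not $(S_2)$. The same holds with $(R_1)$ in place of $(S_2)$.*

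To my knowledge, no counterexample was previously known in characteristic zero, or for Cohen–Macaulay, Gorenstein or complete intersection fibres.

### Method

We seek one nonzero element of a domain $A$ that vanishes on the non-$\mathbf R$ loci of all the rings $\hat A_{\mathfrak m}$. Formal gluing reduces this to the study of formal neighbourhoods of small open pieces of the subschemes $V(Q)\subset V(I)$ (§3). We call these neighbourhoods *tubes*.

Small tubes are much better behaved than $A$ itself. Their colimit is quasi-excellent as soon as $A/Q$ is Nagata (§4), so local uniformization becomes available even though $A$ need not be quasi-excellent. With no hypothesis at all, they carry a relative dualizing complex (§7).

## 2. Preliminaries

From now on $\mathbf R$ satisfies (M1)–(M4). We use three known facts.

**(F1)** Having $\mathbf R$-formal fibres can be tested at maximal ideals and passes to algebras essentially of finite type [EGA IV, 7.4.4–7.4.5], [Mur, Lemma 3.3].

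**(F2)** A flat local map of complete local rings with geometrically $\mathbf R$ closed fibre is an $\mathbf R$-map. This is Murayama's localization theorem [Mur, Theorem 3.4].

**(F3)** If $A$ is $I$-adically complete and $A/I$ is Nagata, respectively quasi-excellent, then so is $A$ [Mar], [KS]. We use the second statement only when $\dim A/I\le1$.

Let $\mathfrak P$ be a prime of $\hat A_{\mathfrak q}$ lying over $\mathfrak p\subset A$, and write $\hat A_{\mathfrak q,\mathfrak P}$ for the completed local ring at $\mathfrak P$. If $A/\mathfrak p$ has $\mathbf R$-formal fibres, then
$$\hat A_{\mathfrak p}\longrightarrow \hat A_{\mathfrak q,\mathfrak P}\longleftarrow \hat A_{\mathfrak q}\quad\text{are $\mathbf R$-maps.}\tag{1}$$
Indeed, the right map is regular. The closed fibre of the left map is the completion of an excellent, geometrically $\mathbf R$ local ring, so (F2) applies.

A *witness* in a domain $C$ is an element $a\ne0$ such that $\hat C_{\mathfrak m}[1/a]$ is $\mathbf R$ for every maximal ideal $\mathfrak m$. An $\mathbf R$-quasi-excellent domain has a witness, by (M3).

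**Lemma 2.1.** *If every domain finite over $A$ has a witness, then $A$ has $\mathbf R$-formal fibres and every domain of finite type over $A$ is generically $\mathbf R$.*

*Proof.* Every finite extension $L$ of a residue field of $A$ is the fraction field of a domain $A'$ finite over $A$. The ring $\hat A_{\mathfrak m}\otimes_A L$ is a product of generic formal fibres of $A'$, so it is $\mathbf R$. With (F1), this gives the first claim.

Domains finite over $A$ are generically $\mathbf R$ by (M2). Let $C\supset A/P$ be a domain of finite type. There is a finite extension $A'$ of $A/P$ such that a compositum $C'=A'[C]$ has fraction field separable over that of $A'$. Then $C'$ is generically smooth over $A'$, hence generically $\mathbf R$. It is finite and generically free over $C$, so $C$ is generically $\mathbf R$. ∎

To allow rings of infinite dimension, we induct on the Gabriel–Rentschler dimension $|C|$, the deviation of the lattice of ideals. This is an ordinal, equal to $\dim C$ when the latter is finite. By [MR, Chapter 6]:

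* it does not increase on passing to localizations or finite algebras;
* $|C|=\max|C/P|$, over the minimal primes $P$;
* $|C[X]|=|C|+1$;
* $|C/cC|<|C|$ if $c$ is a nonzerodivisor and $C\neq0$.

**Lemma 2.2.** *We have $|C^\wedge_J|\le|C|$. If $g$ is a nonzerodivisor in the Jacobson radical of $C\ne0$, then $|C_g|<|C|$.*

*Proof.* For the first claim, complete one generator at a time and pass to quotients by minimal primes. We may then assume that $C$ is a domain and $J=(x)\neq0$. Taking initial ideals is a strictly monotone map from ideals of $C^\wedge_J$ to ideals of $(C/x)[X]$. Hence $|C^\wedge_J|\le|C/x|+1\le|C|$.

For the second, $\mathfrak b\mapsto\mathfrak b+(g)$ is strictly monotone on $g$-saturated ideals, by Nakayama's lemma. Hence $|C_g|\le|C/g|<|C|$. ∎

## 3. Tubes and algebraization

Let $Q$ be a prime of a ring $A$. A *tube along $Q$* is a ring $B=(A_f)^\wedge_Q$ with $f\notin Q$. We write $Q$ also for $QB$, and put $\bar B=B/Q=(A/Q)_f$. The primes $\mathfrak p\supset Q$ of $B$ correspond to the points of $V(Q)\cap D(f)$. They include all maximal ideals, and $\hat B_{\mathfrak p}=\hat A_{\mathfrak p}$.

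To *shrink* $B$ is to replace $f$ by a multiple outside $Q$. The transition maps are flat. The *germ ring*
$$\mathcal O=\varinjlim_{f\notin Q}\,(A_f)^\wedge_Q$$
is Noetherian and local with completion $\hat A_Q$ [EGA I, 0.7.6.17–18]. It is henselian, being a filtered colimit of henselian pairs. Objects of finite presentation over $\mathcal O$ spread out to a tube. We need two observations.

**(T1)** A domain $\mathcal O'$ finite over $\mathcal O$ is again a germ ring. Indeed, spread it out to a finite $B$-algebra $B'$. Since $\mathcal O'$ is local, after shrinking $Q'=\sqrt{QB'}$ is a prime over $Q$. The base changes of the tubes along $Q$ are cofinal among the tubes of $B'$ along $Q'$.

**(T2)** For small tubes, $\operatorname{gr}_QB$ is flat over $\bar B$, by generic flatness. It then embeds in $\operatorname{gr}_Q\mathcal O$, so $B\subset\mathcal O$.

Now let $A$ be $I$-adically complete. A family of ideals $\mathfrak c_{\mathfrak p}\subset\hat A_{\mathfrak p}$, indexed by $\mathfrak p\in V(I)$, is *compatible* if
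$$\mathfrak c_{\mathfrak p}\hat A_{\mathfrak q,\mathfrak P}=\mathfrak c_{\mathfrak q}\hat A_{\mathfrak q,\mathfrak P}$$
whenever $\mathfrak P\subset\hat A_{\mathfrak q}$ lies over $\mathfrak p\in V(I)$. An ideal $J$ of a tube $B$ along $Q\supset I$ *induces* the family if $J\hat B_{\mathfrak p}=\mathfrak c_{\mathfrak p}$ for all primes $\mathfrak p\supset Q$ of $B$.

**Proposition 3.1.** *Let $(\mathfrak c_{\mathfrak p})$ be compatible. Suppose that for every prime $Q\supset I$ it is induced by an ideal of some tube along $Q$. Then there is an ideal $J\subset A$ with $J\hat A_{\mathfrak p}=\mathfrak c_{\mathfrak p}$ for all $\mathfrak p\in V(I)$.*

*Proof.* We show by Noetherian induction on radical ideals $\mathfrak a\supset I$ that some ideal of $A^\wedge_{\mathfrak a}$ generates $\mathfrak c_{\mathfrak p}$ for all $\mathfrak p\in V(\mathfrak a)$. The case $\mathfrak a=A$ is empty, and $\mathfrak a=\sqrt I$ is the proposition.

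Let $Q$ be a minimal prime of $\mathfrak a$. Choose $f\notin Q$ such that $\mathfrak aA_f=QA_f$ and some $J_1\subset(A_f)^\wedge_Q$ induces the family. Induction gives $J_2\subset A^\wedge_{\mathfrak a+(f)}$. Put $A_n=A/\mathfrak a^n$ and
$$S_n=(A_n)^\wedge_{(f)}=A^\wedge_{\mathfrak a+(f)}/\mathfrak a^nA^\wedge_{\mathfrak a+(f)}.$$
Then $J_1$ and $J_2$ give ideals of $A_n[1/f]$ and $S_n$.

These generate the same ideal in $S_n[1/f]$. To see this, let $\mathfrak r$ be a prime of $S_n[1/f]$. It lifts to a prime $\mathfrak P$ of $\hat A_{\mathfrak q}$ for some maximal ideal $\mathfrak q\supset\mathfrak a+(f)$. The contraction $\mathfrak p\subset A$ of $\mathfrak P$ lies in $V(Q)\cap D(f)$. By compatibility, the two ideals agree in $\hat A_{\mathfrak q,\mathfrak P}/\mathfrak a^n$, which is faithfully flat over $(S_n)_{\mathfrak r}$.

Formal gluing [St, Tag 05ES] identifies $A_n$-modules with pairs of modules over $S_n$ and $A_n[1/f]$ together with an isomorphism over $S_n[1/f]$. So the two ideals come from a unique ideal of $A_n$. By uniqueness, the ideal for $n+1$ maps onto the ideal for $n$. Their limit $J\subset A^\wedge_{\mathfrak a}$ generates $\mathfrak c_{\mathfrak p}$ modulo every power of $\mathfrak a$, for every $\mathfrak p\in V(\mathfrak a)$. Krull's intersection theorem finishes the proof. ∎

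## 4. Germ rings are quasi-excellent

**Theorem 4.1.** *If $A/Q$ is Nagata, the germ ring $\mathcal O$ along $Q$ is quasi-excellent.*

*Proof.* A local ring with geometrically regular formal fibres is quasi-excellent. By (T1), it therefore suffices to show that the generic formal fibre is regular when $\mathcal O$ is a domain.

Let $\mathfrak s\subset\hat{\mathcal O}$ be the radical ideal of the singular locus. It is nonzero: it contains the nilradical, and a reduced ring is regular at its minimal primes. We show that $\mathfrak s\cap\mathcal O\ne0$.

*Step 1: an auxiliary quasi-excellent ring.* Choose a tube $B$ with $\bar B$ normal, and let $K=\operatorname{Frac}\bar B$. Let $\Sigma\subset B[T]$ consist of the polynomials whose image in $\bar B[T]$ lies in no $\mathfrak p\bar B[T]$ with $\operatorname{ht}\mathfrak p\le1$. Put
$$B^\flat=(\Sigma^{-1}B[T])^\wedge_Q,\qquad \Lambda=B^\flat/QB^\flat=\Sigma^{-1}\bar B[T].$$
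An ideal $(g_1,\dots,g_r)$ of $\bar B[T]$ that misses the image of $\Sigma$ lies in one of these $\mathfrak p\bar B[T]$, as one sees from $\sum T^{iN}g_i$ with $N\gg0$. So the primes of $\Lambda$ are the $\mathfrak p\Lambda$.

Thus $\Lambda$ is a Nagata domain of dimension at most one, hence quasi-excellent, and each nonzero element of $\Lambda$ divides a nonzero element of $\bar B$. Normality gives
$$K\cap\Lambda=\bar B.\tag{2}$$

By (F3), $B^\flat$ is quasi-excellent. Let $\mathfrak s^\flat$ be the radical ideal of its singular locus, and let $C$ be its completed local ring at $QB^\flat$. The map $\hat{\mathcal O}\to C$ is flat with closed fibre $K(T)$, so it is regular by (F2). Since $B^\flat\to C$ is also regular,
$$\mathfrak sC=\mathfrak s^\flat C.\tag{3}$$

*Step 2: shrinking.* Let $H$ be the image of $\operatorname{gr}_QB$ in $\operatorname{gr}_Q(\hat{\mathcal O}/\mathfrak s)$; the latter ring equals $H\otimes_{\bar B}K$. Let $H^\flat=\operatorname{gr}_Q(B^\flat/\mathfrak s^\flat)$.

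After inverting a nonzero element of $\bar B$, the ring $H$ becomes flat over $\bar B$ and $H^\flat$ becomes flat over $\Lambda$. Replace $B$ and $B^\flat$ by the corresponding tubes, and extend $\mathfrak s^\flat$. Equations (2) and (3) persist. By (3), both $H^\flat$ and $H\otimes\Lambda$ are the image of $(\operatorname{gr}_QB)\otimes\Lambda$ in $H\otimes K(T)$. So they are equal.

*Step 3: approximation.* We claim that if $b\in B$ maps into $\mathfrak s+Q^n\hat{\mathcal O}$, then there is $b'\in Q^n$ such that $b-b'$ maps into $\mathfrak s+Q^{n+1}\hat{\mathcal O}$.

Let $\beta\in H_n\otimes K$ be the class of $b$. Since $H^\flat$ is torsion-free over $\Lambda$, the map
$$B^\flat/(\mathfrak s^\flat+Q^nB^\flat)\longrightarrow C/(\mathfrak sC+Q^nC)$$
is injective. Hence $b\in\mathfrak s^\flat+Q^nB^\flat$, and so $\beta\in H_n\otimes\Lambda$. As $H_n$ is projective, (2) gives $\beta\in H_n$. Take for $b'$ a lift of $\beta$.

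Since $\mathfrak s\ne0$, there are $m$ and $b\in Q^m$ whose class is nonzero in $\operatorname{gr}^m_Q\hat{\mathcal O}$ and zero in $H_m$. Apply the claim for $n=m+1,m+2,\dots$. The corrections converge in $B$. The limit maps to an element of $\mathfrak s$ with the same nonzero initial form as $b$. ∎

## 5. Proof of Theorem A

The use of uniformization in the next proof follows Gabber [KS] and Murayama [Mur].

**Proposition 5.1.** *Suppose that $A/Q$ is Nagata and $\mathbf R$-quasi-excellent and that $\mathcal O$ is reduced. Then there are a tube $B$ and a nonzerodivisor $c\in B$ such that $\hat B_{\mathfrak p}[1/c]$ is $\mathbf R$ for all $\mathfrak p\supset Q$.*

*Proof.* By Theorem 4.1, Gabber's weak local uniformization [ILO, VII.1.1 and II.3.2.1] applies to each component of $X=\operatorname{Spec}\mathcal O$. Taking disjoint unions, we obtain:

* a regular scheme $Y$ of finite type over $X$;
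* a proper surjection $V\to X$;
* a finite open cover $V=\bigcup V_i$, with $X$-morphisms $h_i:V_i\to Y$.

Since $X$ is reduced, $Y$ is flat over $D(c)$ for some nonzerodivisor $c$. Spread these data out to a tube $B$, preserving properness, surjectivity, flatness over $D(c)$, and the fact that $c$ is a nonzerodivisor [EGA IV, §8 and 11.2.6]. We keep the same names. By flat descent, $Y$ is regular at every point $\eta$ over $Q$.

Near such a point $\eta$, its reduced closure $Z$ is cut out in $Y$ by a regular sequence. As $Z$ is of finite type over $\bar B$, the rings $\hat{\mathcal O}_{Z,y}$ are $\mathbf R$ for $y$ in a dense open subset of $Z$. By (M4), so are the rings $\hat{\mathcal O}_{Y,y}$, for $y$ in a possibly smaller dense open subset.

Finitely many of these locally closed sets cover the fibre of $Y$ over $Q$. The complement of their union in $Y\otimes_B\bar B$ has constructible image in $\operatorname{Spec}\bar B$, and this image misses the generic point. After shrinking, therefore, $\hat{\mathcal O}_{Y,y}$ is $\mathbf R$ for every $y$ over $V(Q)$.

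Let $C=\hat B_{\mathfrak p}$ with $\mathfrak p\supset Q$, and let $\mathfrak P$ be a prime of $C$ not containing $c$. Lift $\mathfrak P$ to $\xi\in V_C$. By properness, $\xi$ specializes to a point $v$ of the closed fibre. Both points lie in some $V_{i,C}$.

The completed local ring of $Y_C$ at $h_i(v)$ is one of the rings $\hat{\mathcal O}_{Y,y}$ above. By (M2) and (M1), $Y_C$ is $\mathbf R$ at $h_i(\xi)$. It is flat over $C$ there, so $C_{\mathfrak P}$ is $\mathbf R$. ∎

*Proof of Theorem A.* By (F3), $A$ and all its tubes along primes $Q\supset I$ are Nagata. We use transfinite induction on $|A|$. Finite $A$-algebras satisfy the same hypotheses and have no larger dimension. So by Lemma 2.1 and (N), it suffices to find a witness when $A$ is a domain. We may assume $I\ne0$.

For $\mathfrak p\in V(I)$, let $\mathfrak c_{\mathfrak p}\subset\hat A_{\mathfrak p}$ be the radical ideal of the union of $V(I\hat A_{\mathfrak p})$ and the non-$\mathbf R$ locus. This union is closed by (N). The family is compatible, by (1) applied to both $\mathbf R$ and "reduced". Each $\mathfrak c_{\mathfrak p}$ is nonzero, because $\hat A_{\mathfrak p}$ is reduced and $I$ contains a nonzerodivisor.

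Fix $Q\supset I$. The germ ring is reduced, since it embeds in $\hat A_Q$. Choose $B$ and $c$ as in Proposition 5.1. Since $|B/c|<|B|\le|A|$, induction shows that $B/c$ is $\mathbf R$-quasi-excellent. Put
$$Z=V(IB)\cup\{P\in V(c):\hat B_P\text{ is not }\mathbf R\}\subset\operatorname{Spec}B.$$

*The set $Z$ is closed.* Let $0\ne g\in I$ and $B'=(B_g)^\wedge_{(c)}$. By Lemma 2.2, $|B'|\le|B_g|<|A|$. The ring $B'/c=(B/c)_g$ is Nagata and $\mathbf R$-quasi-excellent, hence so is $B'$ by induction. The completed local rings of $B'$ along $V(c)$ are the $\hat B_P$ with $P\in V(c)\cap D(g)$. Therefore $D(g)\setminus Z$ is open. These sets cover the complement of $Z$.

*The radical ideal $J_B$ of $Z$ induces the family.* Let $\mathfrak p\supset Q$. The ideal $J_B\hat B_{\mathfrak p}$ is radical because $B$ is Nagata, so we only need to compare zero sets. Let $\mathfrak P\subset\hat B_{\mathfrak p}$ lie over a prime $P\not\supset IB$.

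* If $c\notin P$, then $P\notin Z$, and $\hat B_{\mathfrak p}$ is $\mathbf R$ at $\mathfrak P$.
* If $c\in P$, then (1) shows that $\hat B_P$ is $\mathbf R$ if and only if $\hat B_{\mathfrak p}$ is $\mathbf R$ at $\mathfrak P$.

Proposition 3.1 now gives $J\subset A$ with $J\hat A_{\mathfrak m}=\mathfrak c_{\mathfrak m}\ne0$ for all maximal ideals $\mathfrak m$. Any nonzero element of $J$ is a witness. ∎

## 6. Canonical ideals

In §§6–8, $\mathbf R$ is one of the properties in Theorem B. These imply $(S_1)$, and for them "geometrically $\mathbf R$" is the same as "$\mathbf R$".

Without the Nagata hypothesis, radical ideals do not form compatible families. The remedy, due to Lyu [Ly2], is to assign primary ideals to isolated non-$\mathbf R$ points. We include a short construction.

Write $D_i$ for André–Quillen homology [And]. We use the following facts.

**(AQ1)** $D_i(C'/C,-)=0$ for $i\ge2$ if $C\to C'$ is a CI-map, or if $C=\mathbb Z$ and $C'$ is CI [Avr, Theorem 1.2].

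**(AQ2)** Write a complete local ring as $C=S/\mathfrak b$, with $S$ a power series ring over a Cohen ring or over a field of characteristic zero. The cotangent complex $L_{C/S}$ is represented by a minimal complex $(F,d)$ of finite free modules, with $\operatorname{coker}d_2=\mathfrak b/\mathfrak b^2$. Since $\mathbb Z\to S$ is regular,
$$D_i(C/\mathbb Z,M)=H_i(F\otimes M)\qquad(i\ge2).$$

**(AQ3)** $C_{\mathfrak P}$ is CI if and only if $(\mathfrak b/\mathfrak b^2)_{\mathfrak P}$ is free [Mat, Theorem 19.9]. It is also CI if $(\operatorname{coker}d_3)_{\mathfrak P}$ is free.

For the last assertion, let $H$ be the first Koszul homology on $m$ generators of $\mathfrak b$. Then $D_2(C/S,M)$ is both the kernel of $\operatorname{coker}d_3\otimes M\to F_1\otimes M$ and the kernel of $H\otimes M\to M^m$. If $(\operatorname{coker}d_3)_{\mathfrak P}$ is free, this functor preserves injections of $C_{\mathfrak P}$-modules, and hence so does $H\otimes-$. So $H_{\mathfrak P}$ is free, which implies that $C_{\mathfrak P}$ is CI by [GL, Proposition 1.4.9].

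For a finite module $M$ over a local ring, with minimal first syzygy $\Omega M$, the *stable annihilator* is
$$\operatorname{sa}(M)=\operatorname{Ann}\operatorname{Ext}^1(M,\Omega M)=\operatorname{Ann}\operatorname{Tor}_1(M,-).$$
It defines the nonfree locus of $M$ and commutes with flat base change. It contains the socle of the ring, since the socle kills $\Omega M$.

Call a complete local ring *critical* if it is not $\mathbf R$ but its punctured spectrum is.

**Lemma 6.1.** *One can assign to each critical ring $(C,\mathfrak m)$ a nonzero $\mathfrak m$-primary ideal $\mathfrak a(C)$ with the following property. If $C\to C'$ is a flat local map of critical rings whose closed fibre is Artinian and $\mathbf R$, then $\mathfrak a(C')=\mathfrak a(C)C'$.*

*Proof.* Such a map preserves depth and dimension. There are three cases.

*Case 1: $\mathbf R=\mathrm{CM}_{<n}$ or $\mathrm{Gor}_{<n}$, and $C$ is not CM.* Let $t=\operatorname{depth}C$ and $e=\dim C$, so that $t<n$ and $t<e$. Put
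$$\mathfrak a(C)=\operatorname{Ann}H^t_{\mathfrak m}(C)+\operatorname{Ann}H^e_{\mathfrak m}(C).$$
By local duality, the localization at any prime containing this ideal is not CM and has depth at most $t$. So the ideal is $\mathfrak m$-primary. It is nonzero since $e>0$.

The local cohomology of $C'$ is obtained from that of $C$ by base change. Annihilators commute with this base change on submodules of finite length, and Chevalley's lemma extends this to their union.

*Case 2: $\mathbf R=\mathrm{Gor}_{<n}$, and $C$ is CM.* Then $\dim C<n$, so $C$ is Gorenstein exactly on the punctured spectrum. Put $\mathfrak a(C)=\operatorname{sa}(\omega_C)$, and use $\omega_{C'}=\omega_C\otimes C'$.

*Case 3: $\mathbf R=\mathrm{CI}$.* Put $\mathfrak a(C)=\operatorname{sa}(\mathfrak b/\mathfrak b^2)$, which is $\mathfrak m$-primary by (AQ3). By (AQ2),
$$\operatorname{Tor}_1(\mathfrak b/\mathfrak b^2,M)=\operatorname{coker}\bigl(D_2(C/\mathbb Z,C)\otimes M\to D_2(C/\mathbb Z,M)\bigr).$$
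So the ideal does not depend on $S$. By (F2), (AQ1) and the Jacobi–Zariski sequence, $D_2(C/\mathbb Z,-)=D_2(C'/\mathbb Z,-)$ on $C'$-modules. This gives $\mathfrak a(C')=\mathfrak a(C)C'$. ∎

Let $C$ be any ring with $\mathbf R$-formal fibres and open $\mathbf R$-locus. Define
$$\mathfrak c(C)=\bigcap_P\ker\bigl(C\to\hat C_P/\mathfrak a(\hat C_P)\bigr),$$
where $P$ runs over the generic points of the non-$\mathbf R$ locus. This ideal defines that locus, and it is nonzero if $C\neq0$.

**Lemma 6.2.** *If $C\to C'$ is an $\mathbf R$-map of such rings, then $\mathfrak c(C')=\mathfrak c(C)C'$.*

*Proof.* The fibres are $(S_1)$. So the associated primes of $C'/\mathfrak c(C)C'$ are the generic points of the fibres over the primes $P$ above. These are exactly the generic points of the non-$\mathbf R$ locus of $C'$. At each of them the two ideals agree, by Lemma 6.1. ∎

## 7. Witnesses on tubes

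The next lemma is a relative form of Lyu's lifting theorem [Ly1]. It makes no assumption on the singularities of $\bar B$.

**Lemma 7.1.** *Let $B$ be $Q$-adically complete, and suppose every $Q^k/Q^{k+1}$ is projective over $\bar B=B/Q$. Then there is a bounded complex $\Delta$ with finite cohomology modules such that $\operatorname{RHom}_B(\bar B,\Delta)\cong\bar B$.*

*Proof.* Put $B_k=B/Q^k$. We construct finite $B_k$-modules $\bar B=E_1\subset E_2\subset\cdots$ with $\operatorname{RHom}_{B_k}(\bar B,E_k)=E_1$.

Given $E_k$, put $J=Q^k/Q^{k+1}$ and $J^*=\operatorname{Hom}_{\bar B}(J,\bar B)$. Change of rings gives an exact sequence
$$\operatorname{Ext}^1_{B_{k+1}}(J^*,E_k)\to\operatorname{Hom}(J\otimes J^*,E_k)\to\operatorname{Ext}^2_{B_k}(J^*,E_k)=0.$$
So there is an extension $0\to E_k\to E_{k+1}\to J^*\to0$ on which $J$ acts through the evaluation map $J\otimes J^*\to\bar B\subset E_k$.

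The submodule of $E_{k+1}$ killed by $J$ is $E_k$. The map $E_{k+1}\to\operatorname{Hom}(J,E_{k+1})=J^*$ is onto, so $\operatorname{Ext}^1_{B_{k+1}}(B_k,E_{k+1})=0$. If these Ext groups vanish in degrees $1,\dots,i$, then
$$\operatorname{Ext}^{i+1}_{B_{k+1}}(B_k,E_{k+1})=\operatorname{Ext}^i_{B_{k+1}}(J,E_{k+1})=\operatorname{Ext}^i_{B_k}(J,E_k)=0.$$
Thus $\operatorname{RHom}_{B_{k+1}}(B_k,E_{k+1})=E_k$, which completes the inductive step.

Let $E=\bigcup E_k$. By the Artin–Rees lemma, Ext between finite $Q$-power torsion modules can be computed in the category of such modules. Hence
$$\operatorname{Ext}^i_B(\bar B,E)=\varinjlim_k\operatorname{Ext}^i_{B_k}(\bar B,E_k),$$
and $\operatorname{RHom}_B(\bar B,E)=\bar B$. Let $\Delta$ be the derived $Q$-completion of $E$. It is bounded, and $\operatorname{RHom}_B(\bar B,\Delta)=\bar B$.

Let $\mathcal K$ be the Koszul complex on generators of $Q$. Its cohomology modules are finite over $\bar B$, so $\operatorname{RHom}_B(\mathcal K,\Delta)$ has finite cohomology modules. If $X$ is derived $Q$-complete and the cone of $t\in Q$ on $X$ has finite cohomology modules, then each $H^i(X)/t$ is finite. By the derived Nakayama lemma, each $H^i(X)$ is finite. Removing the Koszul variables one at a time proves finiteness for $\Delta$. ∎

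**Proposition 7.2.** *Suppose that $A/Q$ is $\mathbf R$-quasi-excellent and that $\mathcal O$ is a domain. Then every sufficiently small tube $B$ is a domain with a witness.*

*Proof.* By (T2), we may assume that $B$ is a domain and $\operatorname{gr}_QB$ is flat over $\bar B$. We may also assume that $\bar B$ is $\mathbf R$. Let $C$ denote the completion of $B$ at an arbitrary maximal ideal. Then $\bar C=C/QC$ is $\mathbf R$.

**The cases $\mathbf R=\mathbf P_{<n}$ with $\mathbf P=\mathrm{CM}$ or $\mathrm{Gor}$.** Let $d=\dim\mathcal O$. After shrinking, $Q$ is the radical of an ideal generated by $d$ elements. Take $\Delta$ from Lemma 7.1. Then $\Delta_Q$ is a normalized dualizing complex for the $d$-dimensional domain $B_Q$ [Har, V.3.4]. Hence
$$\Delta[1/c]\cong B[1/c][d]\quad\text{for some }c\ne0.$$
We show that $c$ is a witness.

Let $\mathfrak P\subset C$ be a prime with $c\notin\mathfrak P$ and $\operatorname{depth}C_{\mathfrak P}<n$. Let $\mathfrak q$ be a minimal prime of $\mathfrak P+QC$, and put $h=\operatorname{ht}(\mathfrak q/\mathfrak P)\le d$. For $\Delta'=\Delta\otimes_B C_{\mathfrak q}$, adjunction gives
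$$\operatorname{RHom}_{C_{\mathfrak q}}(\kappa(\mathfrak q),\Delta')=\operatorname{RHom}_{\bar C_{\mathfrak q}}(\kappa(\mathfrak q),\bar C_{\mathfrak q}).\tag{4}$$
By the standard inequality for depth under localization,
$$\operatorname{depth}\bar C_{\mathfrak q}=\operatorname{depth}\Delta'\le\operatorname{depth}\Delta'_{\mathfrak P}+h=\operatorname{depth}C_{\mathfrak P}-d+h<n.$$
So $\bar C_{\mathfrak q}$ is $\mathbf P$, and in particular CM. Then
$$\operatorname{depth}C_{\mathfrak P}\ge\dim\bar C_{\mathfrak q}+d-h\ge\dim C_{\mathfrak q}-h\ge\dim C_{\mathfrak P},$$
so $C_{\mathfrak P}$ is CM. If $\mathbf P=\mathrm{Gor}$, then (4) shows that $\Delta'$ has finite injective dimension. So does its localization $C_{\mathfrak P}[d]$, and $C_{\mathfrak P}$ is Gorenstein.

**The case $\mathbf R=\mathrm{CI}$.** Put $T_i=D_i(B/\mathbb Z,-)$. By (AQ1), $T_i=D_{i+1}(\bar B/B,-)$ on $\bar B$-modules for $i\ge2$. The modules $D_j(\bar B/B,\bar B)$ are finite, and shrinking $B$ localizes them. So we may assume they are free for $j\le4$. Then on $\bar B$-modules
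$$T_i=V_i\otimes-\qquad(i=2,3),$$
with $V_i$ finite free over $\bar B$.

We construct a hull for $T_3$, in the manner of Schlessinger [Sch]. Let $G$ be a finite free $B$-module with $G/QG=V_3^*$. Put $R_1=QG$, and let $\xi_1\in T_3(G/R_1)=V_3\otimes V_3^*$ be the identity.

Given $R_k\subset G$ and $\xi_k\in T_3(G/R_k)$, consider the boundary
$$\partial\xi_k\in T_2(R_k/QR_k)=\operatorname{Hom}(V_2^*,R_k/QR_k).$$
Let $R_{k+1}/QR_k$ be the image of this homomorphism. Then $\xi_k$ lifts to some $\xi_{k+1}\in T_3(G/R_{k+1})$. This construction does not involve $C$.

Now let $F$ be the complex of (AQ2) for $C$. Since $\bar B\to\bar C$ is a CI-map, $D_i(C/B,-)$ vanishes for $i\geq2$ on $\bar C$-modules, and hence on all $C$-modules killed by a power of $Q$. On those modules, therefore,
$$T_i=H_i(F\otimes-)\qquad(i\ge2).$$
As $T_2$ and $T_3$ are exact on $\bar C$-modules and $F$ is minimal, $d_2,d_3,d_4$ vanish modulo $Q$. Put $U_k=\operatorname{im}d_3^*+Q^kF_3^*$. Let $\iota_k\in T_3(F_3^*/U_k)$ be the class of the identity element of $F_3\otimes F_3^*$.

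*Claim.* For each $k$ there is an isomorphism $G\otimes C\cong F_3^*$ that takes $R_k\otimes C$ to $U_k$ and $\xi_k$ to $\iota_k$.

This is clear for $k=1$. Assume it for $k$, and identify the two modules. The boundary of $\iota_k$ is $d_3^*:F_2^*\to U_k/QU_k$. Therefore
$$R_{k+1}\otimes C=\operatorname{im}d_3^*+QU_k=U_{k+1}.$$
The difference $\xi_{k+1}-\iota_{k+1}$ comes from an element of $T_3(U_k/U_{k+1})=\operatorname{Hom}(F_3^*,U_k/U_{k+1})$. Lift that element to $\phi:F_3^*\to U_k\subset QF_3^*$. The automorphism $1+\phi$ preserves $U_{k+1}$, because $\phi(U_{k+1})\subset QU_k$, and it takes $\iota_{k+1}$ to $\xi_{k+1}$. This proves the claim.

Since $C$ was arbitrary, the claim gives $R_k=R_{k+1}+Q^kG$. Thus $N=\varprojlim G/R_k$ is a finite $B$-module with $N/Q^kN=G/R_k$. The modules $N\otimes C$ and $\operatorname{coker}d_3^*$ are isomorphic modulo every power of $Q$, so they have the same Fitting ideals.

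Choose $c\ne0$ with $N[1/c]$ free. For every $C$, the module $\operatorname{coker}d_3^*$ is then locally free over $C[1/c]$, and hence so is $\operatorname{coker}d_3$. By (AQ3), $c$ is a witness. ∎

## 8. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* We use transfinite induction on $|A|$. By Lemma 2.1 and Nagata's criterion (Lemma 10.1), it suffices to find a witness when $A$ is a domain. The nonzero ideals $\mathfrak c_{\mathfrak p}=\mathfrak c(\hat A_{\mathfrak p})$, for $\mathfrak p\in V(I)$, form a compatible family by (1) and Lemma 6.2.

Fix $Q\supset I$. Spread out the minimal primes of $\mathcal O$ to ideals $P_1,\dots,P_r$ of a tube $B$, with nilpotent product. By Proposition 7.2, after shrinking, each $B/P_i$ is a domain with a witness.

Every other prime $P$ of $B$ strictly contains some $P_i$. Then $|B/P|<|B|\le|A|$, so $B/P$ is $\mathbf R$-quasi-excellent by induction and has a witness.

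It follows that $B$ has $\mathbf R$-formal fibres and, by Lemma 10.1, open $\mathbf R$-locus. By Lemma 6.2, $\mathfrak c(B)$ induces the family. Proposition 3.1 gives a nonzero ideal of $A$ that generates every $\mathfrak c_{\mathfrak m}$. Its nonzero elements are witnesses. ∎

*Proof of Corollary C.* A *codimension function* is an integer-valued function that increases by one along each immediate specialization. By Kawasaki [Kaw, Theorem 1.3], a ring is a quotient of a CM ring if and only if it is CM-quasi-excellent, is universally catenary, and has a codimension function. By Theorem B, $A$ is CM-quasi-excellent. Let $\delta$ be a codimension function on $V(I)$.

Let $P$ be a prime of $A$. By [Čes, Theorem 1.6] there is a projective birational morphism $\pi:Y\to\operatorname{Spec}A/P$ with $Y$ integral and CM. By the theorem on formal functions, $Y_0=\pi^{-1}V(I)$ is connected. Both
$$y\mapsto\delta(\pi y)-\operatorname{trdeg}\bigl(\kappa(y)/\kappa(\pi y)\bigr)\qquad\text{and}\qquad y\mapsto\dim\mathcal O_{Y,y}$$
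are codimension functions on $Y_0$, the first because $A/I$ is universally catenary. Their difference is therefore a constant $\epsilon(P)$.

Let $\mathfrak m\supset P$ be maximal. The base change of $Y$ to $\hat A_{\mathfrak m}/P\hat A_{\mathfrak m}$ is projective and birational over that ring. Its local rings at closed points are CM of dimension $\delta(\mathfrak m)-\epsilon(P)$. By the dimension formula, $\hat A_{\mathfrak m}/P\hat A_{\mathfrak m}$ is equidimensional of that dimension.

Hence $A$ is universally catenary [Mat, Theorem 31.7]. Moreover $\epsilon(P)=\delta(\mathfrak m)-\operatorname{ht}(\mathfrak m/P)$ for every maximal $\mathfrak m\supset P$, so $\epsilon$ is a codimension function on $\operatorname{Spec}A$. ∎

## 9. Proof of Theorem D

Fix a finite set $M\subset\{2,3,\dots\}$ and put
$$W=k[\,g,\ h,\ h^m/g^{m-1}:m\in M\,].$$
Let $\mathfrak w$ be its homogeneous maximal ideal. We construct $A$ such that a local ring of one of its formal fibres is faithfully flat over $W_{\mathfrak w}$. This proves the theorem, because:

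* for $M=\{3,4\}$, the ring $W\cong k[s^4,s^3t,st^3,t^4]$ is not $(S_2)$ at $\mathfrak w$;
* for $M=\{3\}$, the ring $W\cong k[g,h,w]/(h^3-g^2w)$ is not $(R_1)$ at $\mathfrak w$.

We place the singularity $W$ along a formal subscheme whose special fibre is an infinite connected chain. The way we obtain a Noetherian ring goes back to Nagata [Nag] and Hochster [Hoc].

**The chain.** Let $S=k[u_j,v_j:j\ge1]$, with fraction field $K$. Put $\mathfrak m_i=(u_i,v_i,u_{i+1},v_{i+1})$ and $S_i=S_{\mathfrak m_i}$. This is a regular local ring, essentially of finite type over the field $k_i$ generated by the other variables.

In $K[[x]]$ define continued fractions
$$\lambda_1=0,\qquad\lambda_{i+1}=\frac{x}{u_i-\lambda_i},\qquad\rho_i=\frac{x}{u_{i+1}-\rho_{i+1}}.$$
The infinite fractions $\rho_i$ converge $x$-adically, and $\lambda_i,\rho_{i+1}\in xk_i[[x]]$. Put
$$g_i=(u_i-\lambda_i)(u_{i+1}-\rho_{i+1})-x\in S_i[[x]].$$
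With $e=u_{i+1}-\lambda_{i+1}-\rho_{i+1}$ we have $g_i=(u_i-\lambda_i)e$ and $g_{i+1}=(u_{i+2}-\rho_{i+2})e$. Hence
$$(u_{i+2}-\rho_{i+2})\,g_i=(u_i-\lambda_i)\,g_{i+1}.\tag{5}$$
The factor on the left is a unit of $S_i[[x]]$, and the factor on the right is a unit of $S_{i+1}[[x]]$. Define $h_i$ in the same way from the $v_j$.

**The ring.** Let $R_i=S_i[[x]]\otimes_{k[g,h]}W$, where $g\mapsto g_i$ and $h\mapsto h_i$. Since $x,g_i,h_i$ is a regular sequence, $R_i$ is flat over $W[x]$. So $g_i$ is a nonzerodivisor on $R_i/x^n$, and inverting it embeds $R_i/x^n$ in $K[x]/x^n$.

Let $A_{i,n}$ be the localization of $R_i/x^n$ at the maximal ideal $(x,\mathfrak m_i,\mathfrak w)$. Put
$$A_n=\bigcap_iA_{i,n}\subset K[x]/x^n.$$
Write $\mathfrak n_i$ for the contraction to $A_n$ of the maximal ideal of $A_{i,n}$.

We claim that $(A_n)_{\mathfrak n_i}=A_{i,n}$. Since $A_n\supset S[x]/x^n$, it suffices to multiply each $w=h_i^m/g_i^{m-1}$ into $A_n$ by an element of $S\setminus\mathfrak m_i$.

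* Some such multiple lies in $S[1/(u_iu_{i+1})][x]/x^n$, hence in $A_{j,n}$ for all $j$ with $|j-i|\ge2$.
* For $j=i\pm1$, equation (5) shows that $w$ is $h_j^m/g_j^{m-1}$ times an element of $(S\setminus\mathfrak m_i)^{-1}S_j[x]/x^n$. So a further multiple lies in $A_{j,n}$.

This proves the claim.

An element of $A_n$ with nonzero image in $K$ lies in only finitely many $\mathfrak n_i$, because that image lies in $k_i^\times$ for almost all $i$. An element lying in no $\mathfrak n_i$ is a unit. Since $k$ is uncountable, a finite-dimensional $k$-subspace of $\bigcup\mathfrak n_i$ lies in a single $\mathfrak n_i$. Together these facts show that every proper ideal lies in some $\mathfrak n_i$. The $\mathfrak n_i$ are pairwise incomparable, so they are the maximal ideals.

Thus $A_1$ has Noetherian local rings, and each nonzero element lies in finitely many maximal ideals. So $A_1$ is Noetherian [Nag, (E1.1)]. Its local rings are essentially of finite type over fields.

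Localizing at each $\mathfrak n_i$ shows that $A_{n+1}/x^n=A_n$. Therefore
$$A=\varprojlim A_n\subset K[[x]]$$
is an $x$-adically complete Noetherian domain with $A/x^n=A_n$ [EGA I, 0.7.2.7–8].

**The formal fibre.** The ring $C_i=\hat A_{\mathfrak n_i}$ is a completed local ring of $R_i$, so it is flat over $W$. The quotient $C_i/\mathfrak wC_i$ is the completion of $Z_i=S_i[[x]]/(g_i,h_i)$. By the definition of $g_i$ and $h_i$,
$$C_i/\mathfrak wC_i\cong k_i[[U,U',V,V',x]]/(UU'-x,\ VV'-x).$$
This is a domain in which $x\ne0$. So $\mathfrak wC_i$ is prime. Its contraction $\mathfrak p_i\subset A$ is the kernel of $A\to Z_i$, and $x\notin\mathfrak p_i$.

We claim that $\mathfrak p_i=\mathfrak p_{i+1}$. Let $\mathfrak r=(u_{i+1},v_{i+1})\subset S$. By (5),
$$Z:=S_{\mathfrak r}[[x]]/(g_i,h_i)=S_{\mathfrak r}[[x]]/(g_{i+1},h_{i+1}).$$
This ring is nonzero and flat over the domains $Z_i$ and $Z_{i+1}$, so both embed in it.

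The two resulting maps $A\to Z$ agree. Indeed, let $\Gamma\subset K[x]/x^n$ be generated over $S_{\mathfrak r}[x]/x^n$ by the fractions $h_i^m/g_i^{m-1}$. By (5), these differ from the fractions for $i+1$ by units. Killing them defines a map $\Gamma\to Z/x^n$. Its extension to the localization of $\Gamma$ at the preimage of the maximal ideal restricts to the given maps on both $A_{i,n}$ and $A_{i+1,n}$. The claim follows.

So all the $\mathfrak p_i$ equal one prime $\mathfrak p$, and $\mathfrak p\subset\bigcap_i\mathfrak n_i=xA$. Since $x\notin\mathfrak p$, we get $\mathfrak p=x\mathfrak p$, and hence $\mathfrak p=0$. Therefore $(C_i)_{\mathfrak wC_i}$ is a local ring of the generic formal fibre of $A_{\mathfrak n_i}$. It is faithfully flat over $W_{\mathfrak w}$. ∎

## 10. Nagata's criterion

This section is independent of §§3–9. It verifies (N) for the properties listed in §1.

For normal, weakly normal, seminormal and reduced, (N) is immediate. Over a Nagata ring $C$, the corresponding normalization (or reduction) is finite and commutes with localization. The $\mathbf R$-locus is the open set on which it equals $C$.

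The next lemma is essentially classical; compare [GM].

**Lemma 10.1.** *Let $\mathbf R$ be $(R_n)$, or $\mathbf P_{<n}$ with $\mathbf P\in\{\mathrm{Reg},\mathrm{CI},\mathrm{Gor},\mathrm{CM}\}$. If $C/P$ is generically $\mathbf R$ for every prime $P$, then the $\mathbf R$-locus of $C$ is open.*

*Proof.* We use the following local statement. If $C_P$ is $\mathbf P$, then for $\mathfrak q$ in a dense open subset of $V(P)$, the ring $C_{\mathfrak q}$ is $\mathbf P$ whenever $(C/P)_{\mathfrak q}$ is. For Reg, CM and Gor, this is shown in the proofs of [Mat, Theorems 24.4–24.6]. For CI, it follows from the exact sequence
$$D_3((C/P)/C,\kappa(\mathfrak q))\to D_2(C/\mathbb Z,\kappa(\mathfrak q))\to D_2((C/P)/\mathbb Z,\kappa(\mathfrak q)).$$
The first term vanishes at $\mathfrak q=P$, hence nearby. The other two vanish exactly when the corresponding local rings are CI.

Let $\mathbf R=\mathbf P_{<n}$. If the non-$\mathbf R$ locus is not closed, it has infinitely many minimal primes. Infinitely many of them form a dense subset $\Sigma$ of some $V(P)$, and then $C_P$ is $\mathbf R$. For $\mathfrak q\in\Sigma$, the ring $C_{\mathfrak q}$ has depth $<n$ and is not $\mathbf P$.

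On a dense open subset of $V(P)$, the ring $(C/P)_{\mathfrak q}$ is $\mathbf R$ and
$$\operatorname{depth}C_{\mathfrak q}=\operatorname{depth}C_P+\operatorname{depth}(C/P)_{\mathfrak q}$$
by [EGA IV, 6.10.6]. For $\mathfrak q\in\Sigma$ in this subset, both $C_P$ and $(C/P)_{\mathfrak q}$ are therefore $\mathbf P$. This contradicts the local statement. For $(R_n)$, use dimension in place of depth. ∎

Finally, let $\mathbf R$ be "CM and $F$-injective", let $C$ be an $\mathbb F_p$-algebra as in (N), and suppose that $C_P$ is $\mathbf R$. By [Mat, Theorem 24.2], it suffices to show that $\mathbf R$ holds on a dense open subset of $V(P)$. We invert elements outside $P$ as needed.

We may assume that $\bar C=C/P$ is CM and that $P$ is the radical of a regular sequence $t$. Put
$$L=C/(t),\qquad L'=C/(t)^{[p]},\qquad N=(0:_LP).$$
By generic freeness, any finitely many finite $P$-power torsion modules may be assumed to be iterated extensions of free $\bar C$-modules. For $\mathfrak q\supset P$, the functor $H=H^{\dim\bar C_{\mathfrak q}}_{\mathfrak q}((-)_{\mathfrak q})$ is exact on such modules. Hence $C_{\mathfrak q}$ is CM, and $H(L)$ and $H(L')$ embed in its top local cohomology. Moreover $H(N)$ is the submodule killed by $P$, so it contains the socle. It remains to show that $H(\phi)$ is injective, where $\phi:N\to F_*L'$ is induced by Frobenius.

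The map $\phi$ is injective because $C_P$ is $\mathbf R$. Filter $L'$ with free quotients over $\bar C$, and give $N$ the induced filtration. The injection $\operatorname{gr}\phi:\operatorname{gr}N\to(\bar C^{1/p})^r$ factors through $C_1^r$ for some finite $\bar C$-subalgebra $C_1\subset\bar C^{1/p}$. We may assume that $\operatorname{gr}N\to C_1^r$ splits and that $C_1$ is $F$-injective. Since $C_1\to C_1^{1/p}$ factors through $\bar C^{1/p}$, the map $H(\operatorname{gr}\phi)$ is injective. Hence so is $H(\phi)$, and (N) holds.

## References

* [And] M. André, *Homologie des algèbres commutatives*, Springer, 1974.
* [Avr] L. L. Avramov, Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology, *Ann. of Math.* 150 (1999).
* [Čes] K. Česnavičius, Macaulayfication of Noetherian schemes, *Duke Math. J.* 170 (2021).
* [EGA] A. Grothendieck and J. Dieudonné, *Éléments de géométrie algébrique* I, IV, Publ. Math. IHÉS, 1960–1967.
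* [GL] T. H. Gulliksen and G. Levin, *Homology of local rings*, Queen's Papers 20, 1969.
* [GM] S. Greco and M. G. Marinari, Nagata's criterion and openness of loci for Gorenstein and complete intersection, *Math. Z.* 160 (1978).
* [Har] R. Hartshorne, *Residues and duality*, Lecture Notes in Math. 20, 1966.
* [Hoc] M. Hochster, Non-openness of loci in Noetherian rings, *Duke Math. J.* 40 (1973).
* [Ike] R. Ikeda, A Cohen–Macaulay analogue of the Brodmann–Rotthaus theorem, arXiv:2611.24480.
* [ILO] L. Illusie, Y. Laszlo and F. Orgogozo (eds.), *Travaux de Gabber sur l'uniformisation locale et la cohomologie étale des schémas quasi-excellents*, Astérisque 363–364, 2014.
* [Kaw] T. Kawasaki, Finiteness of Cousin cohomologies, *Trans. Amer. Math. Soc.* 360 (2008).
* [KS] K. Kurano and K. Shimomoto, Ideal-adic completion of quasi-excellent rings (after Gabber), *Kyoto J. Math.* 61 (2021).
* [Ly1] S. Lyu, Formal lifting of dualizing complexes and consequences, arXiv:2311.18196.
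* [Ly2] S. Lyu, $(S_2)$-ifications, semi-Nagata rings, and the lifting problem, arXiv:2505.00521.
* [Mar] J. Marot, Sur les anneaux universellement japonais, *Bull. Soc. Math. France* 103 (1975).
* [Mat] H. Matsumura, *Commutative ring theory*, Cambridge University Press, 1989.
* [MR] J. C. McConnell and J. C. Robson, *Noncommutative Noetherian rings*, Amer. Math. Soc., 2001.
* [Mur] T. Murayama, A uniform treatment of Grothendieck's localization problem, *Compos. Math.* 158 (2022); arXiv:2004.06737.
* [Nag] M. Nagata, *Local rings*, Interscience, 1962.
* [Nis] J. Nishimura, On ideal-adic completion of Noetherian rings, *J. Math. Kyoto Univ.* 21 (1981).
* [Sch] M. Schlessinger, Functors of Artin rings, *Trans. Amer. Math. Soc.* 130 (1968).
* [St] The Stacks Project Authors, *The Stacks Project*.
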